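# Taylor expansion in linear logic has leading terms of elementary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Carvalho proved that a proof-structure of Multiplicative Exponential Linear Logic (MELL) is characterized by two terms of its Taylor expansion. The size of one of them is a tower of exponentials as high as the depth of the structure. We show that a single term of doubly exponential size determines the structure: for a suitable linear order, the structure is the least one whose expansion contains this term. Hence distinct proof-structures, and distinct cut-free proof-nets in the relational model, are separated at elementary size. When boxes have a bounded number of different components, the separating size for size $N$ and depth $d$ is $N^{2^{O(d)}}$, and we prove a matching lower bound up to logarithmic depth. We also prove that the tower cannot be removed from de Carvalho's formulation, whatever the number of terms.

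---

Friedman [Fr75] proved that the full type hierarchy over an infinite set separates the $\beta\eta$-classes of simply typed terms. Statman [St82] showed that, for each term, a finite set is already enough. For the proof-nets of Linear Logic [Gi87], the counterpart of Friedman's theorem is the *injectivity* of the relational model, which Tortora de Falco conjectured for MELL [To03]. Its syntactic form concerns the *Taylor expansion* $\mathcal T(R)$ of a proof-structure (PS) $R$. This is the set of differential nets [ER06], called *terms*, obtained by recursively replacing each box with some copies of its content.

De Carvalho and Tortora de Falco [dCT12] proved injectivity in the absence of weakenings and $\bot$. Guerrieri, Pellissier and Tortora de Falco [GPT16] showed that a connected PS is determined by the term that takes two copies of each box. The general case is due to de Carvalho [dC16, dC18]:

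> For every PS $R$, there are two terms of $\mathcal T(R)$ such that every PS whose expansion contains both is isomorphic to $R$.

He also showed that one term is not enough in this statement. His second term is *$k$-heterogeneous*: the numbers of copies of the occurrences of boxes are pairwise distinct powers of $k$. Each level of nesting therefore costs one more exponential.

Related ideas were later used for innocent strategies [BC21]. The different question of which sets of terms lie in a common expansion is treated in [PT09, GPT22]. We know of no earlier elementary bound on the size of the terms needed to tell arbitrary PS's apart.

We prove the following results, where $N$ is the number of ports and $d$ is the depth. The upper bounds hold for untyped PS's, possibly incorrect and possibly with cuts.

- **One term of elementary size determines a PS** (Theorem 3.5). PS's can be linearly ordered so that each $R$ is the least PS whose expansion contains a certain term $L(R)$ of size $2^{N^{O(d)}}$. At bounded depth this is $2^{N^{O(1)}}$, and size $2^{\Omega(\sqrt N)}$ is necessary (Proposition 3.7).
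- **Separation is doubly exponential in the depth** (Theorems 3.6 and 4.4). Suppose that each box has at most $q$ different connected components; one can always take $q=N$. Then two non-isomorphic PS's are separated by a term of size at most $(2N)^{(37q^2)^d}$. For each fixed $q\ge7$, the worst case is $N^{2^{\Theta(d)}}$ throughout the range $4\le d\le(\log_2N-10)/12$.
- **Without the order, the tower is necessary** (Theorem 4.6). For each fixed $d$, there are non-isomorphic proof-nets $R,R'$ of depth $d$ such that all the terms of $R$ below a $d$-fold exponential size are terms of $R'$.

Three ideas of our proof come from [dC18]: rebuilding the boxes from the innermost ones outwards, recognizing their borders by arities, and reading digits in the numbers of isomorphic components. The difference is that we do not try to exclude every other PS. Suppose that $R$ and $R'$ are described by vectors $v$ and $v'$. A small common term can be made to force $\langle v,v'\rangle=\langle v,v\rangle$, and then either $v'=v$ or $\|v'\|>\|v\|$. Convex weights carry this alternative through the nested boxes. The proof does not use de Carvalho's theorem.

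Sections 1 and 2 fix the syntax and the expansion. Section 3 proves the upper bounds and Section 4 the main lower bounds. Section 5 transfers them to the relational model.

**Notations.** We set $\exp_0(x)=x$ and $\exp_{i+1}(x)=2^{\exp_i(x)}$. Finite multisets are written as formal sums. For two sets $E,E'$ of multisets, we set $E+E'=\{t+t' : t\in E,\ t'\in E'\}$.

## 1. Syntax

### 1.1. Nets

We present a structure as a single graph with distinguished subsets.

**Definition 1.1.** A *net* $X$ consists of the following data.

- A finite set of *ports*, labelled by $\otimes$, ⅋, $1$, $\bot$, $!$, $?$ or $ax$. Their number $|X|$ is the *size* of $X$. A port may carry a *mark*, which is either "left premise" or the name of a conclusion. Distinct conclusions have distinct names.
- *Edges* between ports: directed *wires*, and undirected *axioms* and *cuts*. A port is the source of at most one wire and belongs to at most one axiom and one cut. The sources of the wires with target $p$ are the *premises* of $p$, and their number is its *arity*.
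- A set of $!$-ports called *boxes*. Each box $o$ has a *content* $C(o)$, a set of ports that contains neither $o$ nor any conclusion.

We require two properties.

1. For distinct boxes $o,o'$, either $C(o)\cup\{o\}$ and $C(o')\cup\{o'\}$ are disjoint, or one of these sets is included in the content of the other box.
2. A box $o$ has exactly one premise, which lies in $C(o)$. Every edge with exactly one end in $C(o)$ is a wire from this end to $o$ or to a $?$-port.

The *border* of $o$ is the set of targets of the wires leaving $C(o)$; it contains $o$. A port is *shallow* if it lies in no content. It is *shallow in $C(o)$* if $C(o)$ is the smallest content that contains it.

The *height* of a box is $0$ if it contains no box. Otherwise it is one more than the greatest height of a box inside it. The *depth* of a net is the least $d\in\mathbb N$ such that all its boxes have height less than $d$.

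We write $X\equiv Y$ if some bijection between their ports preserves and reflects all the data, including the names of the conclusions.

By a *PS* we mean a proof-structure in the sense of [dC18, Section 1]. It becomes a net in which every $!$-port is a box when we collect the ports and the target functions of all depths. The relation $\equiv$ is then the one used there. The other constraints on PS's, such as the acyclicity of wires, are not needed for the upper bounds of Section 3.

### 1.2. Components

**Definition 1.2.** Let $D$ be a set of ports that includes the content of every box belonging to $D$. Two ports of $D$ are *adjacent* if they are joined by an edge, or if one is a box and the other lies in its content. The *components* of $D$ are the connected components for this relation.

Two components have the same *kind* if some bijection between them preserves and reflects labels, marks, boxes, contents and all incident edges, the ends outside $D$ being kept fixed.

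**Definition 1.3.** The *variety* $q(o)$ of a box $o$ is the number of kinds of components of $C(o)$. If $C(o)$ has $v_\tau$ components of kind $\tau$, we set
$$\rho(o)=\sum_\tau v_\tau^2.$$
A net has variety at most $q$ if all its boxes do.

Every component of $C(o)$ contains a port that is shallow in $C(o)$. Hence, in any net $X$,
$$\sum_o q(o)\le |X|. \tag{1}$$

## 2. Taylor expansion

**Definition 2.1.** Let $O$ be a set of shallow boxes of a net $X$ and let $m\in\mathbb N^O$. The net $X[m]$ is obtained by replacing, for each $o\in O$, the content $C(o)$ with $m_o$ disjoint copies. Each copy keeps its inner boxes and edges, and its outgoing wires keep their targets. The port $o$ ceases to be a box and now has arity $m_o$.

**Definition 2.2.** A *run* of a PS $R$ of depth at most $d$ is a sequence
$$R=X_d,\ X_{d-1},\ \dots,\ X_0$$
in which $X_h$ is obtained from $X_{h+1}$ by expanding all its boxes of height $h$. These boxes are shallow, since $X_{h+1}$ has no higher box. The *Taylor expansion* $\mathcal T(R)$ is the set, up to $\equiv$, of the last nets $X_0$ of the runs of $R$.

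Expansions of distinct shallow boxes commute, so this is the expansion of [dC18, Section 2]. In a run ending with $T$, a $!$-port $z$ of $T$ has *level* $h$ if it is expanded between $X_{h+1}$ and $X_h$. Its arity in $T$, written $a(z)$, is the number of copies taken at that step.

**Fact 2.3.** In a run of $R$ ending with $T$:

1. Every box of $X_h$ is a copy of a box of $R$, with the same height, variety and value of $\rho$.
2. The $!$-ports of level at least $h$ are ports of $X_{h+1}$. Those of level greater than $h$ satisfy $a(z)\le|X_{h+1}|$.
3. If $a(z)\equiv1\pmod n$ for all $!$-ports $z$, then $|T|\equiv|R|\pmod n$.

*Proof.* Copying a box renames its content and its border injectively. A shallow port is never copied or erased, and the arity of an expanded $!$-port does not change afterwards. Finally, expanding $o$ changes the size by $(m_o-1)|C(o)|$. ∎

## 3. Rebuilding the proof-structure from one term

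### 3.1. The numbers of copies

In this subsection and the next one, we fix integers $S\ge2$ and $q\ge1$ and set
$$\beta=S^{4q+2},\qquad K=K(S,q)=\beta^{3q+2}.$$

The following lemma uses polynomials with double roots, as in the classical proof that cyclic polytopes are neighborly [Ga63].

**Lemma 3.1.** Let $(v_{o\tau})$ be a matrix over $\mathbb N$, with rows indexed by a finite set $O$ and columns by $\{1,\dots,S\}$. Assume that each row has at most $q$ non-zero entries. There are integers $\mu_o$, with $0<\mu_o<K$ and $\mu_o\equiv1\pmod S$, that have the following property.

Let $\tau$ be a column, and let $u,u',v'_o\in\mathbb N$ satisfy $u+\sum_ov_{o\tau}\le S$, $\;u'+\sum_ov'_o\le S$ and
$$u+\sum_o\mu_ov_{o\tau}\equiv u'+\sum_o\mu_ov'_o\pmod K. \tag{2}$$
Then
$$\sum_o(v'_o)^2-\sum_ov_{o\tau}^2=\sum_o(v'_o-v_{o\tau})^2.$$

*Proof.* Choose a prime $p$ with $S^2<p\le2S^2$. For $o\in O$, let $Z_o=\{\sigma : v_{o\sigma}\neq0\}$ and
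$$P_o(x)=\prod_{\sigma\in Z_o}(x+\sigma)^2.$$
By interpolation modulo $p$, there is a polynomial $Q_o$ of degree less than $q$, with coefficients in $\{0,\dots,p-1\}$, such that
$$Q_o(\sigma)\equiv v_{o\sigma}\pmod p\qquad(\sigma\in Z_o).$$
The coefficients of $P_o$ and $Q_o$ lie between $0$ and $S^{4q}$, because $P_o(1)\le(S+1)^{2q}\le S^{4q}$ and $p\le S^3$.

Define $\mu_o$ by its $3q+2$ digits in base $\beta$. Starting from the least significant one, they are $1$, the $2q+1$ coefficients of $P_o$, and the $q$ coefficients of $Q_o$.

Compute each side of (2) digit by digit. Every digit sum is at most $S^{4q+1}<\beta$, so there is no carry and both sides are less than $K$. They therefore have the same digits, which gives
$$\sum_ov_{o\tau}P_o=\sum_ov'_oP_o,\qquad \sum_ov_{o\tau}Q_o=\sum_ov'_oQ_o.$$

Evaluate the first identity at $-\tau$. The number $P_o(-\tau)$ is zero if $v_{o\tau}\ne0$ and positive otherwise. The left side vanishes, so $v'_o=0$ whenever $v_{o\tau}=0$.

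Thus only rows with $\tau\in Z_o$ contribute to the second identity. Evaluating it at $\tau$ gives
$$\sum_ov_{o\tau}^2\equiv\sum_ov_{o\tau}v'_o\pmod p.$$
Both sums lie between $0$ and $S^2$, so they are equal. Expanding $\sum_o(v'_o-v_{o\tau})^2$ finishes the proof. ∎

### 3.2. The borders and the contents of the boxes

**Proposition 3.2.** Let $X$ be a net with $|X|\le S$, and let $O$ be a set of shallow boxes of $X$ of variety at most $q$. There are integers $(\mu_o)_{o\in O}$, with $0<\mu_o<K$ and $\mu_o\equiv1\pmod S$, that have the following property.

Let $Y$ be a net with $|Y|\le S$ and let $O'$ be a set of shallow boxes of $Y$. Let $m\in\mathbb N^O$ and $m'\in\mathbb N^{O'}$ have all their values greater than $S$, with $m_o\equiv\mu_o\pmod K$. If $X[m]\equiv Y[m']$, then
$$\sum_{o\in O'}\rho(o)\ \ge\ \sum_{o\in O}\rho(o),$$
and equality implies $X\equiv Y$.

*Proof.* Let $H$ be the union of the borders of the boxes of $O$. Its ports are shallow, since no wire enters a content. Let $D$ be the set of ports of $X$ that lie neither in $H$ nor in any $C(o)$ with $o\in O$.

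Every edge with exactly one end in $D$, or in one of these contents, has its other end in $H$. We can therefore compare the kinds of all their components, keeping $H$ fixed. Let $u_\tau$ and $v_{o\tau}$ be the numbers of components of kind $\tau$ in $D$ and in $C(o)$ respectively.

At most $S$ kinds occur in the contents. Number them, add zero columns if necessary, and take the integers $\mu_o$ of Lemma 3.1. They depend only on $X$ and $O$.

Now let $Y,O',m,m'$ be as in the statement. The set $H$ consists exactly of the ports of $X[m]$ of arity greater than $S$. Indeed, a port on the border of $o$ has at least $m_o$ premises, while any other port has the same arity as its original in $X$. Moreover, $O$ is the set of $!$-ports of $H$.

The same holds for $Y$. After renaming ports of $Y$ along the isomorphism, we may assume that the two nets have the same set $H$, with the same labels, marks and edges inside it, and that the isomorphism fixes $H$. Then $O'=O$ and $m'=m$.

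Define $u'_\tau$ and $v'_{o\tau}$ for $Y$ as above. Counting the components of kind $\tau$ outside $H$ in the two expanded nets gives
$$u_\tau+\sum_om_ov_{o\tau}=u'_\tau+\sum_om_ov'_{o\tau}. \tag{3}$$
We also have $u_\tau+\sum_ov_{o\tau}\le S$ and $u'_\tau+\sum_ov'_{o\tau}\le S$.

If $\tau$ has not been numbered, then all $v_{o\tau}$ vanish and the left side of (3) is at most $S$. As $m_o>S$, all $v'_{o\tau}$ vanish too. For every other kind, Lemma 3.1 applies. Summing over $\tau$, we obtain
$$\sum_{o,\tau}(v'_{o\tau})^2-\sum_{o,\tau}v_{o\tau}^2=\sum_{o,\tau}(v'_{o\tau}-v_{o\tau})^2\ge0,$$
which is the required inequality.

In case of equality we have $v'=v$, and then $u'=u$ by (3). Match the components of the two nets kind by kind, separately in each box of $O$ and outside these boxes. Together with the identity on $H$, this gives $X\equiv Y$. ∎

### 3.3. The weight of a proof-structure

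Fix a finite set $\mathcal F$ of PS's of depth at most $d$, and an integer $n\ge2$ with $\sum_{R\in\mathcal F}|R|\le n$. For $h<d$, let $q_h\ge1$ bound the variety of the boxes of height $h$ in the members of $\mathcal F$. We set
$$S_d=n,\qquad S_h=S_{h+1}^{\,37q_h^2},\qquad K_h=K(S_{h+1},q_h).$$
Since $(4q+2)(3q+3)\le36q^2$, we have
$$S_{h+1}<K_h\qquad\text{and}\qquad(n+1)K_h\le S_h/S_{h+1}. \tag{4}$$

**Weights.** By induction on $h\le d$, we define an integer $c_h\ge1$, and an integer $g_h(o)\ge0$ for each box $o$ of height less than $h$ in a member of $\mathcal F$. Copies of a box inherit all the numbers attached to it. If $D$ is a net or a content whose boxes are such boxes or their copies, we set
$$\Phi_h(D)=c_h\cdot\#\{\text{ports shallow in }D\}+\sum_{o\text{ box shallow in }D}g_h(o).$$

Start with $c_0=1$. Given $\Phi_h$, let $w_1<\dots<w_t$ be the values of $\Phi_h(C(o))$ on the boxes $o$ of height $h$ in $\mathcal F$. They are positive, and $t\le n$. The *rank* $r(o)$ of such a box is defined by $\Phi_h(C(o))=w_{r(o)}$. Put $w_0=0$ and
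$$f_r=K_h\sum_{j=1}^rj\,(w_j-w_{j-1})\qquad(0\le r\le t).$$
The numbers $w_r$ and $f_r$ depend on $h$, which will be clear from the context. With $M_h=S_{h+1}^2+1$, define
$$c_{h+1}=M_hc_h,\qquad
g_{h+1}(o)=\begin{cases}M_h\,g_h(o)&\text{if $o$ has height less than $h$,}\\ M_h\,f_{r(o)}+\rho(o)&\text{if $o$ has height $h$.}\end{cases}$$

The increment of $f_j-aw_j$ from $j-1$ to $j$ is $(jK_h-a)(w_j-w_{j-1})$. If $rK_h<a<(r+1)K_h$, it is negative for $j\le r$ and positive for $j>r$. Therefore
$$rK_h<a<(r+1)K_h\ \text{ and }\ r'\ne r\quad\Longrightarrow\quad f_{r'}-aw_{r'}>f_r-aw_r. \tag{5}$$

**The term $T_R$.** For $R\in\mathcal F$, we build a run $R=X_d,\dots,X_0=T_R$ with $|X_h|\le S_h$. Given $X_{h+1}$, apply Proposition 3.2 to its boxes of height $h$, with $S=S_{h+1}$ and $q=q_h$. Expand them with
$$m_o=r(o)K_h+\mu_o.$$
By (4), we have $S_{h+1}<m_o\le S_h/S_{h+1}$, so $|X_h|\le S_h$. In particular,
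$$|T_R|\le n^{\prod_{h<d}(37q_h^2)}. \tag{6}$$
All the numbers $S_h$ and $K_h$ are powers of $n$. Hence every $!$-port $z$ of $T_R$ satisfies $a(z)\equiv1\pmod n$.

Let $\ell(z)$ be the level of $z$ in this run. Another run producing the same term can only lower the levels:

**Lemma 3.3.** Let $R'$ be any PS with a run ending with $T_R$, and let $\ell'$ be the level function of that run. Then $\ell'(z)\le\ell(z)$ for every $!$-port $z$. In particular, $R'$ has depth at most $d$.

*Proof.* We show by induction on $h\le d$ that $\ell'(z)\ge h$ implies $\ell(z)\ge h$. This is clear for $h=0$.

Assume it for some $h<d$, and let $\ell'(z)\ge h+1$. When $z$ is expanded in the run of $R'$, some box of height at least $h$ is shallow in its content. The $a(z)$ copies of this box are distinct $!$-ports of $T_R$ with $\ell'\ge h$, hence with $\ell\ge h$. By Fact 2.3(2), we get $a(z)\le S_{h+1}$. But a port with $\ell=j\le h$ has arity greater than $S_{j+1}\ge S_{h+1}$. So $\ell(z)\ge h+1$.

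For $h=d$, we find that no port has $\ell'\ge d$. A box of $R'$ of maximal height is shallow, so it is a port of $T_R$, and its height is less than $d$. ∎

**Proposition 3.4.** Let $R,R'\in\mathcal F$. If $T_R\in\mathcal T(R')$, then $\Phi_d(R')\ge\Phi_d(R)$, and equality implies $R'\equiv R$.

*Proof.* Take a run $R'=Y_d,\dots,Y_0$ and identify $Y_0$ with $T_R=X_0$.

By Lemma 3.3, the ports expanded between $Y_{h+1}$ and $Y_h$ have $\ell\ge h$. Their arities are thus at most $S_h/S_{h+1}$. Starting from $|Y_d|\le n$, we obtain $|Y_h|\le S_h$ for all $h$.

We prove by induction on $h$ that
$$\Phi_h(Y_h)\ge\Phi_h(X_h),\quad\text{with equality only if }X_h\equiv Y_h.$$
For $h=0$ the two nets coincide. Assume the statement for some $h<d$.

Let $Z=\{z : \ell(z)\ge h\}$. Let $O$ and $O'$ be the sets of boxes of height $h$ of $X_{h+1}$ and $Y_{h+1}$. Both are subsets of $Z$, the second one by Lemma 3.3. For $z\in Z$, let $r(z)$ be its rank in $X_{h+1}$ if $z\in O$, and $0$ otherwise. Define $r'(z)$ in the same way from $Y_{h+1}$ and $O'$.

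For all $z\in Z$, we have
$$r(z)K_h<a(z)<(r(z)+1)K_h. \tag{7}$$
For $z\in O$ this is the construction. For $z\notin O$ it follows from $0<a(z)\le S_{h+1}<K_h$.

Expanding $z\in O$ creates $a(z)$ copies of a content of weight $w_{r(z)}$. Since $f_0=w_0=0$, the definition of $\Phi_{h+1}$ gives
$$\Phi_{h+1}(X_{h+1})=M_h\Psi+\sum_{o\in O}\rho(o),
\qquad\text{where}\quad
\Psi=\Phi_h(X_h)+\sum_{z\in Z}\bigl(f_{r(z)}-a(z)w_{r(z)}\bigr).$$
The same formula holds for $Y_{h+1}$, with $O'$ and the integer $\Psi'$ defined from $Y_h$ and $r'$. By the induction hypothesis, (5) and (7), we have $\Psi'\ge\Psi$. There are two cases.

- $\Psi'>\Psi$. Since $\sum_{o\in O}\rho(o)\le|X_{h+1}|^2<M_h$, we get $\Phi_{h+1}(Y_{h+1})>\Phi_{h+1}(X_{h+1})$.
- $\Psi'=\Psi$. Then $\Phi_h(Y_h)=\Phi_h(X_h)$, so $X_h\equiv Y_h$. Also $r'=r$ by (5). Hence $O'=O$, and all the boxes of $O'$ are copied more than $S_{h+1}$ times. Proposition 3.2 applies to $X_{h+1}$ and $Y_{h+1}$, and gives the statement for $h+1$. ∎

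### 3.4. Characterizing a PS by its leading term

A PS has the same conclusions as its terms, so we may fix the set of conclusions.

**Theorem 3.5.** The PS's with a given set of conclusions, taken up to $\equiv$, admit a linear order with the following property. Every PS $R$ of size $N\ge2$ and depth $d$ has a term $L(R)\in\mathcal T(R)$ such that
$$|L(R)|\le N^{13N(37N^2)^d}$$
and $R$ is the least PS whose Taylor expansion contains $L(R)$.

*Proof.* Let $\mathcal F_{N,d}$ contain one representative of each class of PS's of size exactly $N$ and depth exactly $d$. A PS is described by giving, for each port, its label, mark, target, axiom partner, cut partner and innermost enclosing box. There are at most $7(N+2)(N+1)^4\le N^{12}$ choices per port.

We can thus apply Subsection 3.3 to $\mathcal F_{N,d}$ with $n=N^{13N}$ and, by (1), with $q_h=N$. Set $L(R)=T_R$. The bound on its size is (6).

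Order the PS's first by increasing size, then by decreasing depth, and then by increasing weight $\Phi_d$ inside $\mathcal F_{N,d}$. Break the remaining ties arbitrarily.

Suppose that $L(R)\in\mathcal T(R')$ and $R'\not\equiv R$. By Fact 2.3(3), we have $|R'|\equiv N\pmod n$. As $n>N$, this gives $|R'|\ge N$. By Lemma 3.3, $R'$ has depth at most $d$. If $R'$ has size $N$ and depth $d$, then its weight is greater than that of $R$ by Proposition 3.4. In every case $R'$ comes after $R$. ∎

A PS with fewer than two ports has no box. It is its own only term and is a term of no other PS.

All the choices above can be made effectively. Moreover, membership in a Taylor expansion is decidable, because the numbers of copies are bounded by the size of the term. So $R$ can be computed from $L(R)$ alone, by trying the PS's in order.

For two given PS's, a smaller family gives a better bound. A term *separates* $R$ and $R'$ if it belongs to exactly one of $\mathcal T(R)$ and $\mathcal T(R')$.

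**Theorem 3.6.** Let $R\not\equiv R'$ be PS's of size at most $N$, depth at most $d$ and variety at most $q$, where $q\ge1$. They are separated by a term of size at most
$$\min\Bigl\{(2N)^{(37q^2)^d},\ (2N)^{37^{2N}}\Bigr\}.$$

*Proof.* We may take for $d$ the greater of the two depths. Apply Subsection 3.3 to $\mathcal F=\{R,R'\}$, with $n=2N$ and with $q_h$ the greatest variety of a box of height $h$. By symmetry, assume $\Phi_d(R)\ge\Phi_d(R')$. Proposition 3.4 gives $T_R\notin\mathcal T(R')$.

The first bound follows from (6). So does the second one, since $37q_h^2\le37^{q_h}$ and, by (1), $\sum_hq_h\le2N$. ∎

At bounded depth, Theorem 3.5 gives size $2^{N^{O(1)}}$. Since $L$ is injective, the next proposition shows that only the degree of this polynomial can be improved.

**Proposition 3.7.** Let $t\ge1$. Any injective choice of one term for each class of PS's of depth $1$ and size at most $t^2+3t$ uses a term of size at least $2^{t/2}$.

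*Proof.* Take as conclusions $t$ boxes and $t$ $?$-ports. Each box contains a $1$-port, which is its premise. For each box and each $?$-port, choose whether the box contains a $\bot$-port that is a premise of this $?$-port. This gives $2^{t^2}$ non-isomorphic PS's.

Their terms are determined by the arities of the $2t$ conclusions. So at most $s^{2t}$ of these terms have size at most $s$, and injectivity requires $s^{2t}\ge2^{t^2}$. ∎

## 4. Lower bounds

### 4.1. A family of proof-nets

The PS's of this section have three conclusions: a $1$-port and two $?$-ports $\mathsf b$ and $\mathsf c$. A *counter* is a $?$-port that is a premise of $\mathsf c$.

**Definition 4.1.** A *pattern* is a finite formal sum of *items*. Items, and the graphs they denote, are defined inductively.

- The item $\bullet$ is a counter without premises.
- For a pattern $V$, the item $[V]$ is a $\otimes$-port that is a premise of $\mathsf b$. Its left premise is a $\bot$-port and its right premise is a box. The box contains a $1$-port, which is its premise, and the items of $V$.
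- For $j\in\{2,4\}$, the item $\Gamma_j[V]$ consists of $j$ counters and $j$ copies of $[V]$, both indexed by $\mathbb Z/j\mathbb Z$. The $i$-th counter has two premises. They are additional $\bot$-ports, one in the $i$-th box and one in the $(i+1)$-th box.

The PS $R(V)$ consists of the three conclusions and the items of $V$. The ports $\mathsf b$ and $\mathsf c$ are shared by the items of all depths.

**Fact 4.2.** The PS $R(V)$ is the proof-net of a cut-free MELL proof, without MIX, of
$$\vdash 1,\ ?(\bot\otimes{!1}),\ ??\bot.$$
If $R(V)\equiv R(V')$, then $V=V'$.

*Proof.* Let $B={?(\bot\otimes{!1})}$ and $C={??\bot}$. The sequent $\vdash1,B,C$ is provable by weakening. We show by induction that an item can be added to any proof whose conclusion contains $B$ and $C$.

For $\bullet$, introduce $?\bot$ by weakening, apply dereliction and contract with $C$.

For a box, start from $\vdash1,B,C$ and add the inner items. Introduce the additional $\bot$'s, if any, apply dereliction to them, and promote $1$. Introduce a $\bot$ in the given proof and form $\bot\otimes{!1}$. Apply dereliction, and contract the occurrences of $B$ and those of $C$.

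For $\Gamma_j[V]$, do this $j$ times. Then contract the formulas $?\bot$ in the prescribed pairs, apply dereliction and contract with $C$.

For the second assertion, the items of $V$ are the components of the complement of the conclusions. An isomorphism matches these components and preserves their numbers of shallow boxes, which are $0$, $1$, $2$ or $4$ according to the form of the item. It also matches the items inside corresponding boxes. We conclude by induction on the depth. ∎

The *profile* of a term of $R(V)$ is the formal sum with one symbol $!_a$ for each $!$-port of arity $a$ and one symbol $?_a$ for each counter of arity $a$. It determines the term up to $\equiv$, independently of $V$. Its number of symbols, written $\|t\|$ for a profile $t$, is at most the size of the term.

Let $E(V)$ be the set of profiles of the terms of $R(V)$. For $a\in\mathbb N^j$, with indices modulo $j$, put
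$$|a|=\sum_ia_i,\qquad\gamma(a)=\sum_i\bigl({!_{a_i}}+{?_{a_i+a_{i+1}}}\bigr).$$
The definition of the expansion gives
$$E(V+V')=E(V)+E(V'),\qquad E(\bullet)=\{?_0\},$$
$$E([V])=\bigcup_{a\in\mathbb N}\bigl({!_a}+E(aV)\bigr),\qquad
E(\Gamma_j[V])=\bigcup_{a\in\mathbb N^j}\bigl(\gamma(a)+E(|a|V)\bigr).$$

### 4.2. Separating two proof-nets

Put $P[V]=\Gamma_4[V]$ and $Q[V]=2\Gamma_2[V]$. Each has four outermost boxes, whose expansion is given by a quadruple of arities. The following identities are immediate:
$$\begin{aligned}
2\gamma(a_1,a_2,a_3,a_4)&=\gamma(a_1,a_2)+\gamma(a_3,a_4)+\gamma(a_2,a_3)+\gamma(a_4,a_1),\\
2\gamma(a_1,a_2)+2\gamma(a_3,a_4)&=\gamma(a_1,a_2,a_1,a_2)+\gamma(a_3,a_4,a_3,a_4).
\end{aligned}\tag{8}$$
So two copies of $P[V]$ expanded with the same quadruple can be read as two copies of $Q[V]$, and conversely. The total number of copies of $V$ is unchanged. To prevent this exchange, a term must use many different quadruples, and hence large arities.

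We define
$$U_0^+=2\bullet,\qquad U_0^-=\bullet,\qquad
U_{i+1}^\pm=4P[U_i^\pm]+2Q[U_i^\pm]+2P[U_i^\mp]+4Q[U_i^\mp].$$
By induction, $U_i^+\ne U_i^-$.

**Lemma 4.3.** Let $k\ge256$ and $0\le\delta\le k$ be integers. For either sign, if $t\in E(kU_i^\pm)$ and $\|t\|<k^{(5/4)^i}$, then
$$t\in E\bigl((k-\delta)U_i^\pm+\delta U_i^\mp\bigr).$$

*Proof.* We argue by induction on $i$. For $i=0$ we have $\|t\|\ge k$, so there is nothing to prove.

Let $t\in E(kU_{i+1}^\pm)$ with $\|t\|<k^{(5/4)^{i+1}}$. Write $U=U_i^\pm$ and $\bar U=U_i^\mp$. Without changing $t$, we have to replace
$$2\delta P[U]+2\delta Q[\bar U]\quad\text{with}\quad2\delta Q[U]+2\delta P[\bar U]. \tag{9}$$

Fix an expansion with profile $t$. It gives a quadruple to each of the $4k$ summands $P[U]$ and to each of the $4k$ summands $Q[\bar U]$. Call the sum of a quadruple its *load*, and let $A$ and $B$ be the total loads of these two lists. The copies of $U$ and $\bar U$ produced by these summands contribute disjoint parts $t_1\in E(AU)$ and $t_2\in E(B\bar U)$ of $t$.

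*Case 1: $\max(A,B)<k^{5/4}$.* Let $x=k^{1/4}\ge4$. The number of quadruples of load less than $x$ is
$$\binom{\lceil x\rceil+3}{4}\le\frac{(x+4)^4}{24}\le\frac{16x^4}{24}<k.$$
A list with more than $2k$ distinct quadruples would thus have total load at least $kx=k^{5/4}$. So each of our two lists has at most $2k$ distinct quadruples.

Pair off equal entries in each list. At most $2k$ entries remain unpaired, so there are at least $k$ pairs. Applying (8) to $\delta$ pairs of each list performs (9).

*Case 2: $\max(A,B)\ge k^{5/4}$.* Suppose that $A\ge B$. Choose the $2\delta$ summands $P[U]$ of greatest load and the $2\delta$ summands $Q[\bar U]$ of least load. Their total loads $A'$ and $B'$ satisfy
$$A\ge A'\ge\frac{2\delta}{4k}A\ge\frac{2\delta}{4k}B\ge B'.$$
Put $\delta'=A'-B'$, so that $0\le\delta'\le A$. We have $A\ge256$ and $\|t_1\|<A^{(5/4)^i}$. The induction hypothesis, applied to $t_1$, gives
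$$t_1+t_2\in E\bigl((A-\delta')U+(B+\delta')\bar U\bigr).$$

Turn the chosen $P[U]$ into $P[\bar U]$ and the chosen $Q[\bar U]$ into $Q[U]$, keeping their quadruples. The two lists now produce exactly $A-\delta'$ copies of $U$ and $B+\delta'$ copies of $\bar U$. So (9) has been performed without changing $t$. If $B>A$, exchange the roles of the two lists. ∎

**Theorem 4.4.** Let $d\ge1$ and $N\ge2^{12d+10}$. There are two non-isomorphic cut-free MELL proof-nets of the same sequent, of size at most $N$, depth $d$ and variety at most $7$, such that every term separating them has size at least
$$N^{(5/4)^d/2}.$$

*Proof.* Take $R(kU_d^+)$ and $R(kU_d^-)$ with $k=\lceil\sqrt N\rceil\ge256$. They have depth $d$ and are non-isomorphic by Fact 4.2. By Lemma 4.3 with $\delta=k$, they have the same terms of size less than $k^{(5/4)^d}$.

The content of a box consists of a $1$-port, two $\bot$-ports, and items of at most four kinds. So the variety is at most $7$.

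Let $u_i$ be the greater of the numbers of ports of $U_i^+$ and $U_i^-$. Then $u_0=2$ and $u_{i+1}\le12(28+4u_i)$, whence $u_i+8\le10\cdot48^i$. Both proof-nets have size at most $3+ku_d\le10k\cdot48^d$. This is at most $N$, because $k\le2\sqrt N$ and $\sqrt N\ge32\cdot64^d$. ∎

With $d=\lfloor(\log_2N-10)/12\rfloor$, the lower bound exceeds $2^{N^{1/40}}$ for large $N$. So no single polynomial bounds the separating size at all depths.

### 4.3. Characterizing a proof-net by a subset of its expansion

We use the following case of the forbidden intersection theorem of Frankl and Rödl [FR87].

> There is $\varepsilon\in(0,1)$ such that, for all large $k$, a family of subsets of a $4k$-element set, no two of which have exactly $k$ common elements, has at most $(2-\varepsilon)^{4k}$ members.

**Lemma 4.5.** There are $c\in(0,1)$ and $k_0\ge1$ with the following property. For $k\ge k_0$ and $a_1,\dots,a_{4k}\in\mathbb N$, there are disjoint $k$-element sets $I,J$ of indices such that
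$$\delta=\sum_{j\in I}a_j-\sum_{j\in J}a_j$$
is either $0$ or at least $2^{ck}/c$.

*Proof.* Choose $c\in(0,1)$ with $2^c<(2/(2-\varepsilon))^4$. Let $\Delta=\max_ja_j-\min_ja_j$. If $\Delta\ge2^{ck}/c$, sort the numbers and take the last $k$ indices for $I$ and the first $k$ for $J$. Then $\delta\ge\Delta$.

Otherwise, consider the sums over the $2k$-element sets of indices. They take at most $2k\Delta+1$ values. So one value is taken by at least
$$\frac{2^{4k}}{(4k+1)(2k\Delta+1)}$$
sets, and this exceeds $(2-\varepsilon)^{4k}$ for large $k$. Two of these sets $F,G$ have exactly $k$ common elements. Take $I=F\setminus G$ and $J=G\setminus F$, which gives $\delta=0$. ∎

**Theorem 4.6.** For all $d\ge1$ and $k\ge k_0$, there are cut-free MELL proof-nets $R\not\equiv R'$ of the same sequent, of depth $d$ and size at most $5\cdot8^dk$, such that every term of $R$ of size less than $\exp_d(ck)$ is a term of $R'$.

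*Proof.* Put $V_0^-=\bullet$, $V_0^+=2\bullet$ and
$$V_{i+1}^-=4[V_i^-+V_i^+],\qquad V_{i+1}^+=2[V_i^-+V_i^+]+[2V_i^-]+[2V_i^+].$$
By induction, $V_i^-\ne V_i^+$. Take $R=R(kV_d^-)$ and $R'=R(kV_d^+)$.

The greater number $v_i$ of ports of $V_i^-$ and $V_i^+$ satisfies $v_0=2$ and $v_{i+1}\le16+8v_i$. Thus $v_i+3\le5\cdot8^i$, which gives the bound on the sizes.

It remains to prove, by induction on $i$ and for all $k\ge k_0$, that
$$t\in E(kV_i^-)\ \text{ and }\ \|t\|<\exp_i(ck)\quad\Longrightarrow\quad t\in E(kV_i^+).$$
For $i=0$ we have $\|t\|=k>ck$, so there is nothing to prove.

Let $t\in E(kV_{i+1}^-)$ with $\|t\|<\exp_{i+1}(ck)$. We can write
$$t=\sum_{j=1}^{4k}{!_{a_j}}+t',\qquad t'\in E(AV_i^-+AV_i^+),\qquad A=\sum_ja_j.$$
Take $I,J,\delta$ as in Lemma 4.5, and note that $0\le\delta\le A$. We claim that
$$t'\in E\bigl((A-\delta)V_i^-+(A+\delta)V_i^+\bigr).$$
This is clear if $\delta=0$. Otherwise $c\delta\ge2^{ck}\ge ck$. Hence $\delta\ge k_0$ and $\exp_i(c\delta)\ge\exp_{i+1}(ck)>\|t'\|$. The claim follows from the induction hypothesis, applied to the part of $t'$ that comes from $\delta$ of the copies of $V_i^-$.

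Now expand $kV_{i+1}^+$ as follows. Give the arities indexed by $I$ to the items $[2V_i^+]$, those indexed by $J$ to the items $[2V_i^-]$, and the other $2k$ arities to the remaining items. This produces $A-\delta$ copies of $V_i^-$ and $A+\delta$ copies of $V_i^+$. By the claim, $t\in E(kV_{i+1}^+)$. ∎

So, for fixed $d$, any set of terms that characterizes $R$ in the sense of [dC18] contains a term of size $\exp_d(\Omega(N))$, where $N=|R|$.

In the other direction, consider de Carvalho's heterogeneous term with basis $N+1$, the exponents $1,2,\dots$ being assigned from the outside in. Each level of nesting turns a size bound $s$ into at most $s(N+1)^s$, so this term has size $\exp_d(O(N\log N))$. The number of exponentials in his construction is therefore optimal for his statement.

## 5. Relational semantics

We now consider cut-free typed PS's with atomic axioms, as in [dC18, Section 4.2]. A variable $X$ and its dual are interpreted by a set $[\![X]\!]$. Units are interpreted by singletons, multiplicatives by products, and exponentials by sets of finite multisets.

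An experiment on $R$ amounts to a term of $R$, together with an element of $[\![X]\!]$ for each of its axioms of type $X,X^\perp$. These elements are propagated to the conclusions by forming pairs and multisets. The interpretation $[\![R]\!]$ is the set of the resulting *points*. The size of a point is the number of nodes of its syntactic forest.

**Lemma 5.1.** Let $T\in\mathcal T(R)$, and assume that every set $[\![X]\!]$ has at least $|T|$ elements. There is a point $\alpha_T\in[\![R]\!]$ of size $|T|$ such that, for every cut-free typed PS $R'$ with the same typed conclusions, $\alpha_T\in[\![R']\!]$ implies $T\in\mathcal T(R')$.

*Proof.* Give pairwise distinct elements to the axioms of $T$ on each variable, and let $\alpha_T$ be the result. Suppose that $\alpha_T$ also results from a term $T'$ of $R'$.

Both terms are cut-free. So the ports and wires of each form the syntactic forest of $\alpha_T$, and the types of the conclusions determine the labels. For each variable, an element that occurs in $\alpha_T$ occurs at exactly two leaves. These leaves must be joined by an axiom in both terms. Hence $T'\equiv T$. ∎

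This correspondence between terms and injective points is standard; see [dCT12, dC18]. Applied to $L(R)$ and to the term of Theorem 3.6, it gives the following.

**Corollary 5.2.** Consider the cut-free typed PS's with given typed conclusions.

1. Each PS $R$ is the least one whose interpretation contains a certain point of size $|L(R)|$.
2. Two non-isomorphic PS's are separated by a point whose size obeys the bound of Theorem 3.6.

In both cases the sets $[\![X]\!]$ may be finite. It is enough that their cardinalities reach the corresponding size bound.

The proof-nets of Section 4 have neither axioms nor cuts, so their points are just their terms. Theorems 4.4 and 4.6 therefore hold for points as well.

## Conclusion

Excluding all other PS's by exhibiting terms costs one exponential per level of nesting. Determining a PS as the least one that has a given term costs at most two exponentials in total, and so does separating two PS's. For bounded variety, the doubly exponential dependence on the depth is sharp up to logarithmic depth.

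Two questions remain open. In terms of the size alone, our bounds on the worst separating size are $2^{N^{1/40}}$ and $2^{2^{O(N)}}$, and we do not know whether $2^{N^{O(1)}}$ is always enough. We also do not know whether separation at fixed depth remains polynomial when the variety is unbounded.
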